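\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Horocycle orbits at primes]{A short proof that horocycle orbits do not concentrate at prime times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarnak and Ubis showed that on the modular surface every limiting distribution of a non-periodic horocycle orbit at prime times is at most $10$ times the volume measure. We give a short proof, which yields the constant $8$ and applies to every lattice in $SL(2,\R)$. It uses no automorphic forms, no spectral gap and no rate of equidistribution. Their place is taken by a volume count and the large sieve inequality.
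\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Suppose that the orbit $T^nx$ of a point in a dynamical system is equidistributed. How much of this survives when $n$ is restricted to the primes? Bourgain's ergodic theorem along primes \cite{bourgain} deals with almost every point. For an individual point the averages along primes need not even converge, and this already happens in uniquely ergodic systems of zero entropy \cite{fkl}. Unipotent flows are expected to behave well at every point, and the horocycle flow is the standard test case.

Let $G=SL(2,\R)$, let $\Gamma$ be a lattice in $G$, and let $\mu_G$ be the $G$-invariant probability measure on $X=\Gamma\backslash G$. Put
\[
h(t)=\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad u=h(s),
\]
where $s\neq0$ is fixed. Call $x\in X$ \emph{generic} if $t\mapsto xh(t)$ is not periodic. The classical equidistribution theorem, due to Dani \cite{dani} for $SL(2,\Z)$ and to Dani and Smillie \cite{dani-smillie} in general, says that
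\begin{equation}\label{dani}
\lim_{N\to\infty}\frac1N\sum_{n\le N}f(xh(tn))=\int_Xf\,d\mu_G
\end{equation}
for every generic $x$, every fixed $t\ne0$ and every bounded continuous $f$. (Conjugation by a diagonal matrix in $GL(2,\R)$ reduces any $t$ to $t=1$, for another lattice.) In particular $x$ is generic exactly when the points $xu^n$, $n\ge1$, are dense.

The orbit at prime times is $P_x=\{xu^p:p\text{ prime}\}$, and its distribution is recorded by the measures
\[
\pi_{x,N}=\frac1{\pi(N)}\sum_{p<N}\delta_{xu^p},\qquad \pi(N)=\#\{p<N\}.
\]
Weak limits are taken on the one-point compactification $X^*$ of $X$, with $\mu_G(\{\infty\})=0$; if $X$ is compact we put $X^*=X$. We prove the following.

\begin{theorem}[Bounded density at primes]\label{main}
For any lattice $\Gamma$ and any generic $x\in X$, each weak limit $\nu_x$ of the measures $\pi_{x,N}$, $N\to\infty$, satisfies
\[
d\nu_x\le 8\,d\mu_G.
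\]
In particular no mass escapes to infinity.
\end{theorem}

\begin{corollary}[Size of the prime orbit]\label{closure}
If $x$ is generic then $\mu_G(\overline{P_x})\ge1/8$. For each open $U\subset X$ with $\mu_G(U)>7/8$, the primes $p$ with $xu^p\in U$ have positive lower density among all primes.
\end{corollary}

For $\Gamma=SL(2,\Z)$, and with $10$ in place of $8$, these are the main theorem of Sarnak and Ubis and its corollary \cite[Theorem 1.1, Corollary 1.2]{sarnak-ubis}. They apply Selberg's sieve, which calls for the averages of $f(xu^n)$ over the multiples of $d$ up to $N$, with $d$ as large as a power of $N$. This is the heart of the problem, since \eqref{dani} says nothing once $d$ grows with $N$. They reach $d$ of size about $N^{1/5}$ by proving an effective form of \eqref{dani}, through approximation by closed horocycles and bounds for Fourier coefficients of automorphic forms. That effective theorem and their conditional results on Hecke orbits are separate statements, which are neither used nor reproved here.

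Streck \cite{streck} found a second proof, valid for all lattices with a constant depending on $\Gamma$. He shows that the orbit equidistributes when weighted by a sieve majorant of the primes. For this he combines Str\"ombergsson's effective equidistribution theorem \cite{strombergsson} with Venkatesh's method \cite{venkatesh}, and treats separately the orbits that shadow closed horocycles of small period. The conjecture that $\nu_x=\mu_G$ appears to be open. Forni, Kanigowski and Radziwi\l\l\ \cite{fkr} have proved its analogue for products of two primes on certain arithmetic quotients, and Kanigowski and Radziwi\l\l\ \cite{kr} have obtained a density result at primes under the Hardy--Littlewood conjecture.

Our proof also goes through a sieve majorant, but never evaluates an average over a progression of growing step. We write the majorant as $\sum_q w_qc_q(n)$, where $c_q$ is the Ramanujan sum and $w_q\ll q^{\epsilon-1}$. Each fixed $q$ is covered by \eqref{dani}. The large $q$ are negligible for \emph{every} starting point, periodic or not, for a combinatorial reason. In Section \ref{pieces} we see by comparing volumes that, to a given accuracy, there are only $O(L^3)$ different pieces of orbit of length $L$. In Section \ref{ramanujan} we sort the times $n$ according to the piece that follows them. This turns the correlation with $c_q$ into a bilinear form, on which the large sieve saves a power of $q$ on average, for $q$ almost as large as $N^{1/4}$. Section \ref{primes} constructs the majorant and concludes; the level $1/4$ gives the constant $2\cdot4=8$. Apart from \eqref{dani}, the only results quoted are the large sieve inequality, the divisor bound and the prime number theorem.

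Several ingredients are borrowed. The expansion of Selberg's majorant is the enveloping sieve of Ramar\'e; see \cite{ramare-ruzsa} and \cite[Proposition 3.1]{green-tao}. The count of pieces expresses the familiar polynomial divergence of unipotent orbits, as measured by slow entropy in \cite{kvw}. Boxes of the same shape underlie the bounds of Flaminio, Forni and Tanis \cite{fft} for twisted horocycle integrals, which are also independent of the spectral gap. Sorting times by pieces of orbit is used for M\"obius disjointness by Huang, Wang and Ye \cite{hwy}, and counting congruent pairs through the divisors of their difference is the idea of Gallagher's larger sieve \cite{gallagher}. What seems to be new is Proposition \ref{cancellation}, and the observation that it makes effective equidistribution unnecessary.

\section{Counting pieces of horocycle}\label{pieces}

\begin{definition}[Test functions]
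A \emph{test function} is a smooth function $f:X\to\R$ which is constant outside some compact set.
\end{definition}

Constants implied by $\ll$ and $O(\cdot)$ may depend on $\Gamma$, $s$, the test function $f$ and the exponents $\eta,\epsilon$ below, but on nothing else. A test function is bounded, and so are its derivatives along left-invariant vector fields. Hence
\begin{equation}\label{lipschitz}
|f(yg)-f(y)|\ll\|g-\Id\|\qquad(y\in X,\ g\in G),
\end{equation}
where $\|\cdot\|$ is the largest absolute value of a matrix entry.

\begin{lemma}[Few pieces]\label{few}
Let $f$ be a test function, $L\ge1$ an integer and $0<\delta\le1$. There are $K\ll(L/\delta)^3$ functions $P_1,\dots,P_K$ on $\{1,\dots,L\}$, bounded by $\|f\|_\infty$, such that for each $y\in X$ some index $i$ satisfies
\[
|f(yu^j)-P_i(j)|\le\delta\qquad(1\le j\le L).
\]
\end{lemma}

\begin{proof}
Let $f$ be constant outside the compact set $C$, and let $Y$ be the set of $y\in X$ with $yu^j\in C$ for some $1\le j\le L$. One constant function $P_i$ serves for all $y\notin Y$, so we need only consider $y\in Y$.

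Put $\rho=\kappa\delta$, where $0<\kappa\le1/2$ is a small constant depending on $\Gamma$, $s$ and $f$, and consider the box
\[
B=\left\{\begin{bmatrix}a&b\\c&d\end{bmatrix}\in G:\ |a-1|<\frac\rho L,\ \ |b|<\rho,\ \ |c|<\frac\rho{L^2}\right\}.
\]
Haar measure is a constant multiple of $da\,db\,dc/|a|$, so $B$ has measure $\gg(\rho/L)^3$. On $B$ we have $d-1=(1-a+bc)/a\ll\rho/L$. Taking $t=sj$ in the identity
\[
h(-t)\begin{bmatrix}a&b\\c&d\end{bmatrix}h(t)=\begin{bmatrix}a-tc&b+t(a-d)-t^2c\\c&d+tc\end{bmatrix}
\]
we find that
\begin{equation}\label{conjugate}
\|u^{-j}gu^j-\Id\|\ll\rho\qquad(g\in B,\ 1\le j\le L).
\end{equation}

Since $ygu^j=(yu^j)(u^{-j}gu^j)$, this has two consequences when $\kappa$ is small enough. First, by \eqref{lipschitz},
\begin{equation}\label{close}
|f(ygu^j)-f(yu^j)|\le\delta/2\qquad(y\in X,\ g\in B,\ 1\le j\le L).
\end{equation}
Second, for $y\in Y$ the map $g\mapsto yg$ is injective on $B$. Indeed, as $\Gamma$ is discrete and $C$ is compact, all the maps $g\mapsto zg$ with $z\in C$ are injective on one fixed neighbourhood of $\Id$. Choose $j$ with $z=yu^j\in C$. By \eqref{conjugate} that neighbourhood contains $u^{-j}Bu^j$, so $g\mapsto ygu^j$ is injective on $B$. It follows that $\mu_G(yB)\gg(\delta/L)^3$ for $y\in Y$.

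As $\mu_G(X)=1$, a family of points $y_i\in Y$ with pairwise disjoint sets $y_iB$ has $O((L/\delta)^3)$ members. Take a maximal such family and put $P_i(j)=f(y_iu^j)$. For any $y\in Y$ maximality gives $yg=y_ig'$ for some $i$ and some $g,g'\in B$. Now apply \eqref{close} to both $y$ and $y_i$.
\end{proof}

\section{Cancellation against Ramanujan sums}\label{ramanujan}

We write $\E$ for the average over a finite set of positive integers, $q\sim Q$ for $Q\le q<2Q$, and $e(\alpha)=e^{2\pi i\alpha}$. A star restricts a sum to reduced residues. The Ramanujan sum is
\begin{equation}\label{cq}
c_q(n)=\sideset{}{^*}\sum_{a\bmod q}e(an/q)=\sum_{d\mid(q,n)}d\,\mu(q/d).
\end{equation}
We use the divisor bound $\tau(m)\ll m^\epsilon$, and the large sieve inequality \cite[Theorem 7.11]{iwaniec-kowalski}: for any complex numbers $b_1,\dots,b_L$ and any $Q\ge1$,
\begin{equation}\label{large-sieve}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{a\bmod q}\Big|\sum_{j\le L}b_je(aj/q)\Big|^2\le(L+Q^2)\sum_{j\le L}|b_j|^2.
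\end{equation}

\begin{proposition}[Large moduli]\label{cancellation}
Let $f$ be a test function and $0<\eta<1$. For every $x\in X$, every $Q\ge1$ and every integer $N\ge Q^{4+6\eta}$,
\[
\sum_{q\sim Q}\big|\E_{n\le N}\,c_q(n)f(xu^n)\big|\ll Q^{1-\eta/3}.
\]
\end{proposition}

\begin{proof}
Let $M_0=\lceil Q^{4+6\eta}\rceil$, and cut $\{1,\dots,N\}$ into intervals with between $M_0$ and $2M_0$ elements. By the triangle inequality it suffices to prove the bound for the average over one such interval $I$, with $M$ elements, say. Put
\[
F(n)=f(xu^n),\qquad L=\lceil Q^{1+\eta}\rceil,\qquad\delta=Q^{-\eta},\qquad\Delta=\max_{m\le2M}\tau(m).
\]
The purpose of the cutting is that $M\ll Q^{10}$, and so $\Delta\ll Q^{\eta/3}$ however large $N$ is.

Apply Lemma \ref{few} to the points $y=xu^n$. It gives a partition of $I$ into sets $S_1,\dots,S_K$, some possibly empty, such that
\begin{equation}\label{partition}
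|F(n+j)-P_i(j)|\le\delta\qquad(n\in S_i,\ 1\le j\le L).
\end{equation}
Here $K\ll Q^{3+6\eta}$, so $QK\ll M$.

Let $q\sim Q$. By \eqref{cq}, the sum of $|c_q(n)|$ over any $L$ consecutive integers is at most
\begin{equation}\label{l1}
\sum_{d\mid q}d\Big(\frac Ld+1\Big)\le\tau(q)(L+q)\le3\Delta L.
\end{equation}
Thus replacing $n$ by $n+j$, with $1\le j\le L$, changes $\E_{n\in I}\,c_q(n)F(n)$ by $O(\Delta L/M)$, which is $O(\Delta\delta)$. We average over $j$, and then replace $F(n+j)$ by $P_i(j)$ for $n\in S_i$. By \eqref{partition} and \eqref{l1} this costs another $O(\Delta\delta)$. Hence
\begin{align}
\E_{n\in I}\,c_q(n)F(n)&=\frac1{ML}\sum_{i\le K}\sum_{n\in S_i}\sum_{j\le L}c_q(n+j)P_i(j)+O(\Delta\delta)\notag\\
&=\frac1{ML}\sum_{i\le K}\ \sideset{}{^*}\sum_{a\bmod q}\widehat S_i(a/q)\widehat P_i(a/q)+O(\Delta\delta),\label{bilinear}
\end{align}
where $\widehat S_i(\alpha)=\sum_{n\in S_i}e(\alpha n)$ and $\widehat P_i(\alpha)=\sum_{j\le L}P_i(j)e(\alpha j)$.

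We bound both factors in mean square. Since $P_i$ is bounded and $L\ll Q^2$, the large sieve \eqref{large-sieve} gives
\begin{equation}\label{P-mean}
\sum_{q\sim Q}\ \sideset{}{^*}\sum_{a\bmod q}|\widehat P_i(a/q)|^2\ll Q^2L.
\end{equation}
For $\widehat S_i$ we include all residues and use orthogonality. A non-zero difference of two elements of $I$ has at most $\Delta$ positive divisors, so
\begin{equation}\label{S-mean}
\sum_{q\sim Q}\sum_{a\bmod q}|\widehat S_i(a/q)|^2=\sum_{n,n'\in S_i}\ \sum_{\substack{q\sim Q\\ q\mid n-n'}}q\ll Q^2|S_i|+Q\Delta|S_i|^2.
\end{equation}

Now sum the absolute value of \eqref{bilinear} over $q\sim Q$, and for each $i$ apply Cauchy's inequality with \eqref{P-mean} and \eqref{S-mean}. As $\sum_i|S_i|=M$ and $\sum_i|S_i|^{1/2}\le(KM)^{1/2}$, we obtain
\begin{align*}
\sum_{q\sim Q}\big|\E_{n\in I}\,c_q(n)F(n)\big|
&\ll\frac{Q\sqrt L}{ML}\Big(Q\sqrt{KM}+M\sqrt{Q\Delta}\Big)+Q\Delta\delta\\
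&=Q\sqrt{\frac QL}\,\bigg(\sqrt{\frac{QK}M}+\sqrt\Delta\bigg)+Q\Delta\delta.
\end{align*}
This is $O(Q^{1-\eta/3})$, because $Q/L\le\delta=Q^{-\eta}$, $QK\ll M$ and $\Delta\ll Q^{\eta/3}$.
\end{proof}

\section{Non-concentration of prime orbits}\label{primes}

The last ingredient is Selberg's majorant, expanded in Ramanujan sums as in \cite{ramare-ruzsa,green-tao}. We include the short computation. As usual $\tau_3(q)$ counts the ordered factorizations of $q$ into three factors.

\begin{lemma}[Sieve majorant]\label{majorant}
For each $R>1$ there is a function $\beta:\Z\to[0,\infty)$ with $\beta(p)\ge\log R$ for all primes $p>R$ and
\[
\beta(n)=\sum_{q\le R^2}w_qc_q(n),\qquad w_1=1,\qquad|w_q|\le\frac{\tau_3(q)}{\phi(q)}\ll q^{\epsilon-1}.
\]
\end{lemma}

\begin{proof}
Let $r$ run over squarefree numbers, and define
\[
\psi_r=\frac{\mu(r)}{\phi(r)}\,c_r,\qquad J=\sum_{r\le R}\frac1{\phi(r)},\qquad\beta=\frac1J\Big(\sum_{r\le R}\psi_r\Big)^2.
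\]
Then $\psi_r=\prod_{p\mid r}\psi_p$, where $\psi_p(n)$ is $-1$ if $p\mid n$ and $1/(p-1)$ otherwise. So $\beta$ takes the value $J$ at every prime larger than $R$. Since $1/\phi(r)$ is the sum of $1/n$ over the $n$ having the same prime factors as $r$, we have $J\ge\sum_{n\le R}1/n\ge\log R$.

Checking the two values of $\psi_p$ shows that
\[
\psi_p^2=\frac1{p-1}+\theta(p)\psi_p,\qquad\text{where}\quad\theta(l)=\prod_{p\mid l}\frac{2-p}{p-1}\in[-1,1].
\]
Write two squarefree numbers as $r=ak$ and $r'=bk$, with $k=(r,r')$. Then
\[
\psi_r\psi_{r'}=\psi_{ab}\prod_{p\mid k}\psi_p^2=\sum_{lm=k}\frac{\theta(l)}{\phi(m)}\psi_{abl}.
\]
Summing over $r,r'\le R$ gives
\[
\beta=\frac1J\sum_{\substack{ablm\text{ squarefree}\\ alm\le R,\ blm\le R}}\frac{\theta(l)}{\phi(m)}\psi_{abl}.
\]
Here $q=abl\le R^2$. Each $q$ comes from at most $\tau_3(q)$ triples $(a,b,l)$, and for each triple the sum of $1/\phi(m)$ is at most $J$, with equality when $a=b=l=1$. So the coefficient of $\psi_q$ is at most $\tau_3(q)$ in absolute value, and it is $1$ for $q=1$. Finally $\tau_3(q)/\phi(q)\le\tau(q)^3/q\ll q^{\epsilon-1}$.
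\end{proof}

\begin{theorem}[Averages over primes]\label{prime-average}
If $x$ is generic and $f\ge0$ is a test function, then
\[
\limsup_{N\to\infty}\ \E_{p<N}f(xu^p)\le8\int_Xf\,d\mu_G.
\]
\end{theorem}

\begin{proof}
Fix $0<\eta<1$. For each large integer $N$ take $R=N^{1/(8+12\eta)}$ in Lemma \ref{majorant}. Then
\[
\E_{n\le N}\,\beta(n)f(xu^n)=\sum_{q\le R^2}w_qA_q(N),\qquad A_q(N)=\E_{n\le N}\,c_q(n)f(xu^n).
\]
The coefficients $w_q$ depend on $N$, but their bounds do not.

Fix $Q_0\ge2$. Every $Q\le R^2$ satisfies $Q^{4+6\eta}\le N$, so Proposition \ref{cancellation} applies to each $Q=2^kQ_0\le R^2$. Together with $w_q\ll q^{\eta/6-1}$ it gives, uniformly in $N$,
\[
\sum_{Q_0\le q\le R^2}|w_qA_q(N)|\ll\sum_{k\ge0}(2^kQ_0)^{-\eta/6}\ll Q_0^{-\eta/6}.
\]
For each of the finitely many $q<Q_0$, \eqref{cq} and \eqref{dani} show that as $N\to\infty$
\[
A_q(N)=\sum_{d\mid q}\mu(q/d)\,\frac dN\sum_{m\le N/d}f(xu^{dm})\longrightarrow\sum_{d\mid q}\mu(q/d)\int_Xf\,d\mu_G.
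\]
This limit vanishes unless $q=1$, and $w_1=1$. Letting first $N$ and then $Q_0$ tend to infinity, we conclude that
\begin{equation}\label{weighted}
\lim_{N\to\infty}\E_{n\le N}\,\beta(n)f(xu^n)=\int_Xf\,d\mu_G.
\end{equation}

Since $f$ and $\beta$ are non-negative and $\beta(p)\ge\log R$ for $p>R$,
\[
\E_{p<N}f(xu^p)\le\frac{R\,\|f\|_\infty}{\pi(N)}+\frac N{\pi(N)\log R}\,\E_{n\le N}\,\beta(n)f(xu^n).
\]
By \eqref{weighted} and the prime number theorem $\pi(N)\sim N/\log N$, the right side tends to $(8+12\eta)\int_Xf\,d\mu_G$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Test functions extend continuously to $X^*$, and every non-negative $f\in C(X^*)$ is a uniform limit of non-negative test functions. So Theorem \ref{prime-average} gives $\int f\,d\nu_x\le8\int f\,d\mu_G$ for all such $f$. This says that $8\mu_G-\nu_x$ is a non-negative measure on $X^*$.
\end{proof}

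\begin{proof}[Proof of Corollary \ref{closure}]
Weak limits exist because $X^*$ is compact. By Theorem \ref{main} any of them is a probability measure on $X$, and it is carried by $\overline{P_x}$. Hence $1\le8\mu_G(\overline{P_x})$. Next choose a subsequence along which $\pi_{x,N}(U)$ tends to its lower limit and $\pi_{x,N}$ tends weakly to some $\nu_x$. As $U$ is open,
\[
\liminf_{N\to\infty}\pi_{x,N}(U)\ge\nu_x(U)\ge1-8\mu_G(X\setminus U)>0.\qedhere
\]
\end{proof}

\begin{remark}
The geometry of $SL(2,\R)$ entered only through \eqref{dani} and the exponent $3$ in Lemma \ref{few}. Let $u$ be an $\mathrm{Ad}$-unipotent element of any connected Lie group $G$ with a lattice $\Gamma$, so that $\|\mathrm{Ad}(u^{-j})\|\ll j^k$ for some $k\ge1$. Taking for $B$ the exponential of a ball of radius $\rho L^{-k}$ gives Lemma \ref{few} with $K\ll(L/\delta)^A$, where $A=k\dim G$. The proof of Proposition \ref{cancellation} then works for $N\ge Q^{1+A+2A\eta}$. Consequently $d\nu_x\le2(A+1)\,d\mu_G$ for every $x\in\Gamma\backslash G$ whose orbit under each power $u^d$, $d\ge1$, is equidistributed with respect to $\mu_G$.
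\end{remark}

\end{document}
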